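\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Mcal}{\mathcal{M}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Eigenvalues of $p$-adic random matrices with symmetry}
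\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute limiting eigenvalue statistics of Haar random alternating, symplectic, Hermitian and symmetric matrices over a local field of odd residue characteristic, addressing a problem of Shen and Van Peski. For the first three types we obtain closed formulas for the density of eigenvalues near the fixed locus of the symmetry. The non-constant densities are specializations of one $q$-series, as is the theta function known for matrices without symmetry. For the last two types we determine the pair correlation of nearby eigenvalues in the ground field. Their repulsion is linear in the Hermitian case and is weakened by a logarithm in the symmetric case. We give applications to compact symplectic groups and to the $p$-adic zeros of zeta functions of hyperelliptic curves.
\end{abstract}

\maketitle

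\section{Introduction}

Random matrices over the $p$-adic integers entered number theory through their cokernels, which model class groups \cite{FW}. Imposing a symmetry changes the model: alternating matrices lead to Tate--Shafarevich groups \cite{BKLPR}, and symmetric matrices to Jacobians of graphs \cite{CKLPW}. Ellenberg, Jain and Venkatesh \cite{EJV} proposed the \emph{eigenvalues} of $p$-adic matrices as a model for zeros of $p$-adic $L$-functions. Shen and Van Peski \cite{SVP} developed the corresponding eigenvalue theory for matrices without symmetry, building on work on random polynomials \cite{Caruso,Evans06}. It has since been extended in \cite{KSV,Shen1,Shen2}.

In this paper we treat the other classical symmetry types. This problem is raised in \cite[Section~1.1]{SVP}, and again for Hermitian and alternating matrices in \cite{Shen1}. One reason to consider it is the archimedean picture. There the unitary, orthogonal and symplectic types are told apart by the density of eigenvalues near the central point, and this is how the symmetry of a family of $L$-functions is recognized \cite{KS}. We compute $p$-adic counterparts of these densities. To our knowledge they have not been determined before.

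Our method is to choose the bilinear form at random along with the matrix. The eigenvalues then become the points where a random line meets the determinant hypersurface, and their density is a weighted integral over kernel vectors. We show that, in large dimension, requiring the form to be unimodular does not affect the resulting integrals. What is left can be computed by row reduction.

\subsection{The setup}

Let $K$ be a non-archimedean local field with valuation ring $\Ocal$, uniformizer $\varpi$ and residue field of odd size $q$. Put $t=q^{-1}$. Let $E$ be either $K$ or its unramified quadratic extension, and let $\beta=[E:K]$. We normalize the absolute value on $E$ by $|\varpi|=t$, and Haar measure by giving $\Ocal_E$ mass one. We write $M^*$ for the conjugate transpose of $M$.

We consider the four ensembles below. In each, $\bm A$ is uniform among the $n\times n$ matrices over $\Ocal_E$ of the stated type, and the \emph{eigenvalues} are the roots of $\det(\bm A-zB_0)$.
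\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
Ensemble & $\beta$ & type of $\bm A$ & $B_0$ & $z^\dagger$\\
\hline
(Alt) & $1$ & alternating & $I_n$ & $-z$\\
(Sp) & $1$ & symmetric & standard symplectic form ($n$ even) & $-z$\\
(Her) & $2$ & Hermitian & $I_n$ & $\bar z$\\
(Sym) & $1$ & symmetric & $I_n$ & $z$\\
\hline
\end{tabular}
\end{center}
Thus (Alt) and (Sp) are the Haar measures on the orthogonal and symplectic Lie algebras over $\Ocal$. The set of eigenvalues in $E$ is stable under $z\mapsto z^\dagger$.

The \emph{density} of eigenvalues on a region is the function whose integral over a Borel subset is the expected number of eigenvalues in that subset. The \emph{pair correlation} is defined likewise for ordered pairs of distinct eigenvalues. We always take their continuous versions, whose existence is part of the proofs.

Write $(a;u)_m=\prod_{i=0}^{m-1}(1-au^i)$. Our first result is expressed through the series
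\begin{equation}\label{eq:W}
W_{a,u}(k)=\sum_{m\ge1}(-1)^{m-1}u^{m(m-1)/2}\,
\frac{(1-au^{2m})\,(au;u)_{m-1}}{(u;u)_m}\,\bigl(a^mu^{m^2}\bigr)^k .
\end{equation}

\subsection{Main results}

We begin with eigenvalues that are close to their own mirror images.

\begin{theorem}\label{thm:density}
In the ensembles {\rm(Alt)}, {\rm(Sp)} and {\rm(Her)}, let $\rho_n$ be the density of eigenvalues on $\{z\in\Ocal_E: 0<|z-z^\dagger|<1\}$. If $|z-z^\dagger|=t^k$, then
\[
\lim_{n\to\infty}\rho_n(z)=
\begin{cases}
1 & \text{for {\rm(Alt)} with $n$ even},\\
W_{t^{-1},\,t^2}(k) & \text{for {\rm(Alt)} with $n$ odd, and for {\rm(Sp)}},\\
W_{-1,\,-t}(k) & \text{for {\rm(Her)}}.
\end{cases}
\]
\end{theorem}

For instance, the symplectic density is
\[
\sum_{m\ge1}(-1)^{m-1}t^{m(m-1)}\frac{(1-t^{4m-1})(t;t^2)_{m-1}}{(t^2;t^2)_m}\,|z|^{m(2m-1)}
=\frac{1-t^3}{1-t^2}\,|z|+O(|z|^6).
\]
So the origin repels eigenvalues in the symplectic and odd orthogonal cases, and has no effect on their density in the even orthogonal case.

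\begin{remark}
For matrices over $\Z_p$ without symmetry, the limiting pair correlation found in \cite{SVP} is
\[
1-\sum_{m\in\Z}(-1)^m t^{m(m-1)/2}|x-y|^{m^2}.
\]
This is $W_{1,t}(k)$, where $|x-y|=t^k$. The theta function is thus the case $a=1$ of \eqref{eq:W}, in which the quotient of $q$-factorials collapses.
\end{remark}

Our second result concerns eigenvalues in $K$ of self-adjoint matrices. It involves numbers $J(i,j)\in[0,1]$, given by explicit series in Definition~\ref{def:J}. Put $\gamma_0=(1-t^\beta)^{-1}$ and $\gamma_j=1$ for $j\ge1$.

\begin{theorem}\label{thm:pair}
Consider the eigenvalues in $\Ocal$ of the ensembles {\rm(Sym)} and {\rm(Her)}, and let $n\to\infty$.
\begin{enumerate}
\item Their density is constant on $\Ocal$. It converges to
\[
\frac{1-t^3}{(1-t^2)(1+t)}\quad\text{for {\rm(Sym)}},\qquad
\frac{1+t^2}{(1+t)^2}\quad\text{for {\rm(Her)}}.
\]
\item If $|x-y|=t^k$ with $k\ge1$, their pair correlation converges to
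\[
R(x,y)=\frac1{1-t^\beta}\sum_{\substack{i,j\ge0\\ i+j=k}}\gamma_j\,t^{\beta i+j}J(i,j).
\]
\item As $|x-y|\to0$, we have
\[
R(x,y)=
\begin{cases}
(1-t)\,|x-y|\log_q\dfrac1{|x-y|}+O(|x-y|) & \text{for {\rm(Sym)}},\\[3mm]
\dfrac{1+t^2}{1+t}\,|x-y|+O(|x-y|^2) & \text{for {\rm(Her)}}.
\end{cases}
\]
\end{enumerate}
\end{theorem}

For the real symmetric and complex Hermitian Gaussian ensembles, the pair correlation vanishes like $|x-y|^\beta$. Part (3) shows that neither law carries over to local fields.

\begin{remark}
The series for $J(i,j)$ has finite-dimensional integrals as its terms, and we do not reduce it to a $q$-series. We also do not treat higher correlation functions, distance exactly one, eigenvalues in general extensions of $K$, or residue characteristic two.
\end{remark}

\subsection{Notation}

The following symbols are used throughout.
\begin{center}
\begin{tabular}{rcl}
$t$ & -- & The reciprocal of the size of the residue field of $K$.\\
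$V_n$ & -- & The volume $(1-t^{\beta n})/(1-t^\beta)$ of $\PP^{n-1}(E)$.\\
$P(n,s)$ & -- & The probability that $\bm A$ has corank $s$ modulo $\varpi$.\\
$\Ccal$ & -- & The congruence class $\{g^*B_0g: g\in\GL_n(\Ocal_E)\}$.\\
$\adj(Z)$ & -- & The adjugate of a square matrix $Z$.
\end{tabular}
\end{center}
Random objects are set in bold. A vector over $\Ocal_E$ is \emph{primitive} if it is nonzero modulo $\varpi$. Implied constants depend only on $q$.

\section{Background and preliminaries}

This section collects the counting formulas, the integration formula and the $q$-series identities that we need.

\subsection{Forms over the residue field}\label{subsec:forms}

The classical enumeration of forms by rank \cite{CH,MacW} gives, for $0\le s\le n$,
\begin{equation}\label{eq:corank}
P(n,s)=
\begin{cases}
\dfrac{t^{s(s-1)/2}\,(t;t)_n}{(t;t)_s\,(t^2;t^2)_{(n-s)/2}} & \text{alternating, } s\equiv n \bmod 2,\\[4mm]
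\dfrac{t^{s(s+1)/2}\,(t;t)_n}{(t;t)_s\,(t^2;t^2)_{\lfloor (n-s)/2\rfloor}} & \text{symmetric},\\[4mm]
\dfrac{t^{s^2}\,(t^2;t^2)_n}{(t^2;t^2)_s\,(-t;-t)_{n-s}} & \text{Hermitian}.
\end{cases}
\end{equation}
In the alternating case the other coranks do not occur. In particular $P(n,s)=O(t^{s(s-1)/2})$, so coranks are tight as $n\to\infty$. In the last two cases we write $P(\infty,s)$ for the limit.

Since $q$ is odd, a unimodular form over $\Ocal_E$ is determined up to congruence by its reduction. There is one class of Hermitian forms, and one class of alternating forms in even rank. There are two classes of symmetric forms, distinguished by the determinant modulo squares. Their probabilities are $\frac12P(n,0)$ for odd $n$, and $\frac12(1\pm t^{n/2})P(n,0)$ for even $n$. Hence, for each type of form, the probability of a unimodular class tends to a constant $\pi_\infty>0$ that does not depend on the class.

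\subsection{Moments of determinants}

For a uniform $n\times n$ matrix $\bm M$ over $\Ocal_E$, one has
\begin{equation}\label{eq:det}
\E|\det\bm M|^\beta=\frac{1-t^\beta}{1-t^{\beta(n+1)}};
\end{equation}
see \cite{Evans06} or \cite[Section~2]{EK}. We also use Igusa's evaluations \cite[Chapter~10]{Igusa}. For $\sigma>0$ and $T=t^\sigma$, they read
\[
\E|\det\bm A|^\sigma=\prod_{i=1}^n\frac{1+(-t)^i}{1+(-t)^iT}
\]
for Hermitian $\bm A$, and
\[
\E|\det\bm A|^\sigma=\frac{\kappa_n}{1-tT}\prod_{i=1}^{\lfloor n/2\rfloor}\frac{1-t^{2i-1}}{1-t^{2i+1}T^2}
\]
for symmetric $\bm A$. Here $\kappa_n=1-t^n$ for odd $n$ and $\kappa_n=1-t^{n+1}T$ for even $n$. The products telescope, and as $n\to\infty$ we obtain
\begin{align}
\E|\det\bm A|^2&\to(1-t)(1+t^2) &&\text{(Hermitian)},\label{eq:herm}\\
\E|\det\bm A|\to\frac{1-t^3}{1+t},\qquad \E|\det\bm A|^2&\to(1-t)(1-t^5) &&\text{(symmetric)}.\label{eq:sym}
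\end{align}

\subsection{A Kac--Rice formula}

The following statement is a standard form of the coarea formula. Versions of it appear in \cite{BKL,Caruso,EK,Evans06}. We include a proof to fix the normalizations.

\begin{lemma}\label{lem:KR}
Let $\bm\omega$ be uniform in a lattice $\Omega$ in a finite-dimensional $K$-vector space, and let $U\subset K^m$ be open. Let $F(x,\omega)\in K^m$ be polynomial in $x\in U$, and linear of rank $m$ in $\omega$ for each $x$. Let $p(x)$ be the reciprocal of the volume of the lattice $F(x,\Omega)$. For a locally constant $w\ge0$ on $\Omega$ and a Borel set $U'\subset U$, we have
\begin{multline*}
\E\bigl[w(\bm\omega)\,\#\{x\in U':F(x,\bm\omega)=0,\ \det\partial_xF\ne0\}\bigr]\\
=\int_{U'}p(x)\,\E\bigl[w(\bm\omega)\,|\det\partial_xF|\ \big|\ F(x,\bm\omega)=0\bigr]\,\mathrm dx.
\end{multline*}
Conditioning means taking $\bm\omega$ uniform in the kernel of $F(x,\cdot)$ on $\Omega$. The integrand is continuous in $x$.
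\end{lemma}

\begin{proof}
The claim is local on $U$. Near a given point we may write $\Omega=\Omega'\oplus\Omega''$ so that $F(x,\cdot)$ maps $\Omega''\cong\Ocal^m$ isomorphically onto $F(x,\Omega)$. The zero set of $F$ is then the graph of an analytic map $\omega''=\phi(x,\omega')$, and on it
\[
|\det\partial_x\phi|=p(x)\,|\det\partial_xF|.
\]
For fixed $\omega'$, apply the change of variables formula to $x\mapsto\phi(x,\omega')$ on the set where its Jacobian is nonzero. Then integrate over $\omega'$. Since $\omega'\mapsto(\omega',\phi(x,\omega'))$ is an isomorphism onto the kernel, this gives the formula and the continuity.
\end{proof}

\subsection{Bailey's lemma}

Fix real numbers $a,u$ with $|u|<1$ and $|au|<1$. Put
\[
\varphi_m(r)=\frac1{(u;u)_{r-m}(au;u)_{r+m}}\quad(r\ge m),\qquad \varphi_m(r)=0\quad(r<m).
\]
Let $w_m$ be the coefficient of $(a^mu^{m^2})^k$ in \eqref{eq:W}. Bailey's lemma and the unit Bailey pair \cite[Chapter~3]{Andrews} give the two identities
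\begin{align}
\sum_{s=0}^r\frac{a^su^{s^2}}{(u;u)_{r-s}}\,\varphi_m(s)&=a^mu^{m^2}\varphi_m(r),\label{eq:bailey1}\\
\varphi_0(r)&=\sum_{m=1}^r w_m\varphi_m(r)\qquad(r\ge1).\label{eq:bailey2}
\end{align}
Fulman \cite{Fulman01} connected these identities with the diagonalization of Markov chains on partitions, and his diagonalization is used in \cite{SVP}.

\begin{lemma}\label{lem:bailey}
For $r\ge1$, define $h_0(r)=\varphi_0(r)$ and
\[
h_{k+1}(r)=\sum_{s=1}^r\frac{a^su^{s^2}}{(u;u)_{r-s}}\,h_k(s).
\]
Then $(u;u)_\infty(au;u)_\infty\,h_k(r)\to W_{a,u}(k)$ as $r\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{eq:bailey2} and \eqref{eq:bailey1}, we have $h_k=\sum_{m\ge1}w_m(a^mu^{m^2})^k\varphi_m$. The numbers $\varphi_m(r)$ are uniformly bounded and the series \eqref{eq:W} converges absolutely. So we may pass to the limit term by term.
\end{proof}

\section{Random pencils}\label{sec:pencils}

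Let $\bm B$ be a uniform form of the same type as $B_0$, independent of $\bm A$. This type is symmetric for (Alt) and (Sym), alternating for (Sp), and Hermitian for (Her). The law of $\bm A$ is invariant under congruence. Therefore our eigenvalues have the same law as the roots of
\[
\det(\bm A-z\bm B),\qquad\text{conditioned on }\bm B\in\Ccal.
\]
These roots are almost surely simple, since their discriminant is a nonzero polynomial in $A$. In this section we show that certain functions of $\bm B$ are asymptotically independent of the conditioning.

\begin{definition}
A function $\Phi(B)\in[0,1]$ is \emph{$m$-local} if it can be evaluated from at most $m$ products $B\xi_1,\dots,B\xi_m$. Each vector $\xi_i\in\Ocal_E^n$ may depend measurably on the earlier products.
\end{definition}

\begin{proposition}\label{prop:transfer}
Fix $m$. Let $\bm B$ be a uniform symmetric, Hermitian or alternating form of size $n$, with $n$ even in the last case. We allow its upper left $2\times2$ corner to be prescribed. For every $m$-local $\Phi$ and every unimodular congruence class $\Ccal$, we have
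\[
\E\bigl[\Phi(\bm B)1_{\bm B\in\Ccal}\bigr]=\pi_\infty\,\E[\Phi(\bm B)]+o(1)\qquad(n\to\infty),
\]
uniformly in $\Phi$, $\Ccal$ and the corner.
\end{proposition}

\begin{proof}
After increasing $m$ by two, we may assume that $\xi_1=e_1$ and $\xi_2=e_2$. Only the span of $\xi_1,\dots,\xi_i$ matters at step $i$. So we may also assume that exactly $m$ products are taken, and that the $\xi_i$ are part of a basis of $\Ocal_E^n$.

Complete $\xi_1,\dots,\xi_i$ to a basis. Given the first $i$ products, the complementary diagonal block of $\bm B$ is uniform for $i\ge2$. This follows by induction, because a change of basis fixing $\xi_1,\dots,\xi_i$ acts on that block by a congruence and a known translation. In particular, each new product has at least $n-m$ independent uniform coordinates. Hence the $m$ products are linearly independent modulo $\varpi$ with probability $1-O(mt^{n-2m})$.

Condition on products with this property, and work modulo $\varpi$. The form on the span of the $\xi_i$ is the orthogonal sum of a nondegenerate form $G$ and a radical, of dimension $m_0$ say. Eliminating $G$ translates the complementary block by a known matrix. By the independence of the products, the radical pairs with the complement with rank $m_0$. After a known change of basis, we therefore have
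\[
\bm B\cong G\oplus\begin{pmatrix}0&\pm I_{m_0}&0\\ I_{m_0}&*&*\\0&*&\bm Z\end{pmatrix},
\]
where $\bm Z$ is uniform of size $n-m-m_0\ge n-2m$. This size is even in the alternating case. The event $\bm B\in\Ccal$ now says that $\bm Z$ lies in one specified nondegenerate class. Its conditional probability is $\pi_\infty+o(1)$ by Section~\ref{subsec:forms}. Since the products determine $\Phi$, the result follows.
\end{proof}

\begin{lemma}\label{lem:local}
Let $C$ be a square matrix over $\Ocal_E$ of corank $s$ modulo $\varpi$. Let $y\in\varpi\Ocal_E$ and $N\ge1$. Then $B\mapsto\max(|\det(C+yB)|,t^N)$ is $sN$-local.
\end{lemma}

\begin{proof}
Choose unimodular $g,h$ with $gCh=\diag(I,C_1)$, where $C_1$ has size $s$. Let $B_{00},B_{01},B_{10},B_{11}$ be the corresponding blocks of $gBh$. Then
\[
|\det(C+yB)|=\Bigl|\det\Bigl(C_1+yB_{11}-y^2\sum_{l\ge0}(-y)^lB_{10}B_{00}^lB_{01}\Bigr)\Bigr|.
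\]
The blocks $B_{01}$ and $B_{11}$ take $s$ products to find. Each successive term of the sum takes $s$ more. Modulo $\varpi^N$, only the terms with $l+2<N$ matter.
\end{proof}

\begin{corollary}\label{cor:transfer}
For $y\in\varpi\Ocal_E$ and any unimodular class $\Ccal$, we have
\[
\E\bigl[|\det(\bm A+y\bm B)|^\beta1_{\bm B\in\Ccal}\bigr]=\pi_\infty\,\E|\det(\bm A+y\bm B)|^\beta+o(1).
\]
\end{corollary}

\begin{proof}
Truncating the absolute value from below at $t^N$ changes each expectation by at most $t^N$. For each $\bm A$ of corank at most $N$ modulo $\varpi$, the truncated function is $N^2$-local, so Proposition~\ref{prop:transfer} applies. Let $n\to\infty$ and then $N\to\infty$, using the tightness of coranks.
\end{proof}

\section{Eigenvalues near the fixed locus}

In this section we work with (Alt), (Sp) and (Her). We first express the density through the mean of a determinant, and then compute that mean.

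Let $\epsilon=-1$ for (Alt), and $\epsilon=1$ otherwise. Let $\Mcal_k(n)$ be the lattice of $n\times n$ matrices $M$ over $\Ocal_E$ with $M^*\equiv\epsilon M \pmod{\varpi^k}$. Put
\[
d_k(n)=\E|\det\bm M|^\beta,\qquad \bm M\text{ uniform in }\Mcal_k(n).
\]

\begin{proposition}\label{prop:density}
Let $|z-z^\dagger|=t^k$ with $k\ge1$. Put $\nu=0$ for {\rm(Alt)}, and $\nu=1$ for {\rm(Sp)} and {\rm(Her)}. Then $\rho_n(z)$ is bounded uniformly in $n$ and $z$, and
\[
\rho_n(z)=\frac{t^{\nu k}}{1-t^\beta}\,d_k(n-2)+o(1).
\]
\end{proposition}

\begin{proof}
We count pairs $(z,[v])$ with $(\bm A-z\bm B)v=0$, using Lemma~\ref{lem:KR} with the weight $1_{B\in\Ccal}/\Pr(\bm B\in\Ccal)$. Their density is invariant under $\GL_n(\Ocal_E)$. So we may evaluate it at $v=e_1$, in the chart $v_1=1$, and multiply by $V_n$.

The last $n-1$ coordinates of $(\bm A-z\bm B)e_1$ are uniform in $\Ocal_E$. The first is $\bm A_{11}-z\bm B_{11}$. It is independent of the others, and uniform in a lattice of volume $t^k$ for (Alt) and (Her), and of volume $1$ for (Sp). Condition on the vanishing of this vector. Then $\bm B_{11}=0$, and the rest $\bm c$ of the first column of $\bm B$ is uniform. The lower right blocks $\widetilde{\bm A},\widetilde{\bm B}$ of size $n-1$ remain uniform and independent.

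By symmetry, the first row of $\bm A-z^\dagger\bm B$ vanishes. So the first row of $\bm A-z\bm B$ is $z^\dagger-z$ times that of $\bm B$. The derivative in $(z,v_2,\dots,v_n)$ is the matrix $\bm A-z\bm B$ with its first column replaced by $-\bm Be_1$. Its determinant is the derivative of $\det(\bm A-z\bm B)$, so the nondegenerate zeros are the simple eigenvalues. The absolute Jacobian over $K$ is
\[
t^{\beta k}\left|\det\begin{pmatrix}0&\bm c^*\\ \bm c&\widetilde{\bm A}-z\widetilde{\bm B}\end{pmatrix}\right|^\beta .
\]

If $\bm B$ is unimodular then $\bm c$ is primitive, and $\bm c$ is primitive with probability $1-t^{\beta(n-1)}$. In that case a change of basis makes $\bm c$ the first basis vector. The determinant above becomes $-\det(\bm A'-z\bm B')$, where $\bm A',\bm B'$ are the lower right blocks of size $n-2$. Also $\bm B$ is congruent to the sum of a hyperbolic plane and $\bm B'$. So $\bm B\in\Ccal$ exactly when $\bm B'$ lies in a certain unimodular class $\Ccal'$. We obtain
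\begin{equation}\label{eq:finite}
\rho_n(z)=\frac{V_n(1-t^{\beta(n-1)})}{\Pr(\bm B\in\Ccal)}\;t^{\nu k}\;
\E\bigl[|\det(\bm A'-z\bm B')|^\beta1_{\bm B'\in\Ccal'}\bigr],
\end{equation}
which is uniformly bounded.

Put $y=(z-z^\dagger)/2$. For (Alt) and (Sp) we have $y=z$. For (Her) we may replace $z$ by $y$, by translating $\bm A'$ by a multiple of $\bm B'$. Since $2$ is a unit, $\bm A'-y\bm B'$ is uniform in $\Mcal_k(n-2)$. Corollary~\ref{cor:transfer} finishes the proof.
\end{proof}

The next lemma adapts the Markov chain of Evans \cite{Evans02} to matrices that have a symmetry only modulo $\varpi^k$.

\begin{lemma}\label{lem:chain}
We have $d_0(n)=(1-t^\beta)/(1-t^{\beta(n+1)})$ and
\[
d_{k+1}(n)=\sum_{s}P(n,s)\,t^{\beta s}\,d_k(s)\qquad(k\ge0).
\]
\end{lemma}

\begin{proof}
The first formula is \eqref{eq:det}. For the second, let $\bm M$ be uniform in $\Mcal_{k+1}(n)$ and condition on its reduction, which has corank $s$ with probability $P(n,s)$. After a congruence depending only on the reduction,
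\[
\bm M=\begin{pmatrix}\bm M_0&\bm Y\\ \bm Y'&\varpi\bm M_1\end{pmatrix},
\]
where $\bm M_0$ is unimodular and $\bm Y,\bm Y'$ are divisible by $\varpi$. The matrix $\bm M_1$ is uniform in $\Mcal_k(s)$ and independent of the other blocks.

Now $\bm Y'\bm M_0^{-1}\bm Y$ lies in $\Mcal_{k+1}(s)$ and is divisible by $\varpi$. Hence $\bm M_1-\varpi^{-1}\bm Y'\bm M_0^{-1}\bm Y$ is again uniform in $\Mcal_k(s)$. The absolute value of its determinant is $t^{-s}|\det\bm M|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
We insert \eqref{eq:corank} into Lemma~\ref{lem:chain}. In each case the limit we find gives the theorem by Proposition~\ref{prop:density}.

\emph{The ensemble {\rm(Her)}.} Put
\[
h_k(r)=\frac{t^k\,d_k(r-1)}{(1-t^2)(t^2;t^2)_{r-1}}\qquad(r\ge1).
\]
Then $h_0(r)=1/(t^2;t^2)_r$ and $h_{k+1}(r)=\sum_{s=1}^r t^{s^2}h_k(s)/(-t;-t)_{r-s}$. For $(a,u)=(-1,-t)$ we have $a^su^{s^2}=t^{s^2}$ and $(u;u)_r(au;u)_r=(t^2;t^2)_r$. So Lemma~\ref{lem:bailey} gives $t^kd_k(n)/(1-t^2)\to W_{-1,-t}(k)$.

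\emph{The ensemble {\rm(Alt)}, $n$ even.} Put $g_k(r)=d_k(2r)/(t;t)_{2r}$ for $r\ge0$. Then
\[
g_0(r)=\frac1{(t^2;t^2)_r(t^3;t^2)_r},\qquad
g_{k+1}(r)=\sum_{s=0}^r\frac{t^{2s^2+s}}{(t^2;t^2)_{r-s}}\,g_k(s).
\]
By \eqref{eq:bailey1} with $(a,u)=(t,t^2)$ and $m=0$, we have $g_k=g_0$. Thus $d_k(2r)=d_0(2r)\to1-t$.

\emph{The ensemble {\rm(Alt)}, $n$ odd.} Put $h_k(r)=d_k(2r-1)/\bigl((1-t)(t;t)_{2r-1}\bigr)$. Then
\begin{equation}\label{eq:odd}
h_0(r)=\frac1{(t^2;t^2)_r(t;t^2)_r},\qquad
h_{k+1}(r)=\sum_{s=1}^r\frac{t^{2s^2-s}}{(t^2;t^2)_{r-s}}\,h_k(s).
\end{equation}
Lemma~\ref{lem:bailey} with $(a,u)=(t^{-1},t^2)$ gives $d_k(2r-1)/(1-t)\to W_{t^{-1},t^2}(k)$.

\emph{The ensemble {\rm(Sp)}.} For all $n\ge0$ put $f_k(n)=t^kd_k(n)/\bigl((1-t)(t;t)_n\bigr)$. Then
\[
f_0(n)=\frac1{(t;t)_{n+1}},\qquad
f_{k+1}(n)=\sum_{l=0}^n\frac{t^{1+l(l+3)/2}}{(t^2;t^2)_{\lfloor(n-l)/2\rfloor}}\,f_k(l).
\]
We claim that, with $h_k$ as in \eqref{eq:odd},
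\[
f_k(2r-1)=h_k(r),\qquad f_k(2r-2)=(1-t^{2r})\,h_k(r).
\]
This is clear for $k=0$. For the inductive step, group the terms $l=2s-2$ and $l=2s-1$. Their sum is $t^{2s^2-s}h_k(s)/(t^2;t^2)_{r-s}$ multiplied by
\[
\begin{cases}
(1-t^{2s})+t^{2s}=1 & \text{if } n=2r-1,\\
(1-t^{2s})+t^{2s}(1-t^{2r-2s})=1-t^{2r} & \text{if } n=2r-2.
\end{cases}
\]
This proves the claim. Hence $t^kd_k(n)/(1-t)\to W_{t^{-1},t^2}(k)$.
\end{proof}

\section{Eigenvalues on the fixed locus}

We now turn to the eigenvalues in $\Ocal$ for (Sym) and (Her). We call a matrix \emph{self-adjoint} if $Z^*=Z$. For $\beta=2$ we write $\Ocal_E=\Ocal\oplus\Ocal\iota$ with $\bar\iota=-\iota$, and use this to define real and imaginary parts.

\subsection{Preliminaries}

For a self-adjoint $Z$, a vector $c$ of the same size, and $b\in\Ocal$, put
\[
\Delta_i(b,c,Z)=b\det Z-\varpi^i\,c^*\adj(Z)\,c
=\varpi^{-i}\det\begin{pmatrix}\varpi^ib&\varpi^ic^*\\ \varpi^ic&Z\end{pmatrix}.
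\]
In size zero this means $\Delta_i=b$.

\begin{definition}\label{def:J}
Let $i,j\ge0$ and $k=i+j\ge1$. For $s\ge0$, let $(\bm b,\bm\theta,\bm c)$ be uniform in $\Ocal\times\Ocal\times\Ocal_E^s$. Let $\bm Z$ be uniform among the self-adjoint $s\times s$ matrices divisible by $\varpi$. Obtain $(\bm b',\bm\theta',\bm c')$ by adding $\varpi^j$ times a uniform triple, and $\bm Z'$ by adding $\varpi^k$ times a uniform self-adjoint matrix over $\Ocal_E$. All choices are independent, and $\E_s$ denotes the expectation. We set
\[
J(i,j)=\sum_{s\ge0}P(\infty,s)\;\E_s\Bigl[\,|\bm b\bm b'|\;
\bigl|\Delta_i(\bm b-\varpi^i\bm\theta,\bm c,\bm Z)\,
\Delta_i(\bm b'-\varpi^i\bm\theta',\bm c',\bm Z')\bigr|^\beta\Bigr].
\]
\end{definition}

We also need a version for finite $n$. Choose $\bm b,\bm b',\bm c,\bm c',\bm Z,\bm Z'$ in the same way with size $n-2$, except that $\bm Z$ is now uniform among all self-adjoint matrices over $\Ocal_E$. Put
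\[
\bm\Phi=|\bm b\bm b'|\,\bigl|\Delta_i(\bm b,\bm c,\bm Z)\,\Delta_i(\bm b',\bm c',\bm Z')\bigr|^\beta,
\qquad J_n(i,j)=\E[\bm\Phi].
\]

\begin{lemma}\label{lem:Jlimit}
We have $J_n(i,j)\to J(i,j)$ as $n\to\infty$.
\end{lemma}

\begin{proof}
By tightness, it suffices to condition on the corank $s$ of $\bm Z$ modulo $\varpi$. After a congruence we have $\bm Z=\bm Z_0\oplus\bm Z_1$. Here $\bm Z_0$ is unimodular of size $N=n-2-s$, and $\bm Z_1$ is an independent uniform self-adjoint matrix divisible by $\varpi$, as in the proof of Lemma~\ref{lem:chain}. Decompose $\bm c,\bm c'$ and $\bm Z'$ accordingly.

Eliminate the unimodular blocks $\bm Z_0$ and $\bm Z_0'$ from the two determinants. This replaces their arguments $\bm b,\bm b'$ by $\bm b-\varpi^i\bm\theta$ and $\bm b'-\varpi^i\bm\theta'$, where
\[
\bm\theta=\bm c_0^*\bm Z_0^{-1}\bm c_0,\qquad
\bm\theta'=(\bm c_0')^*(\bm Z_0')^{-1}\bm c_0'.
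\]
It also translates $\bm c_1'$ and $\bm Z_1'$ by multiples of $\varpi^k$ that depend only on the other blocks. These translations do not change their conditional law. The integrand is continuous, so it remains to show that the law of $(\bm\theta,\bm\tau)$, with $\bm\tau=\varpi^{-j}(\bm\theta'-\bm\theta)$, tends to the uniform law on $\Ocal^2$.

Write $\bm c_0'=\bm c_0+\varpi^j\bm d_0$. For fixed $\bm Z_0,\bm Z_0'$, both $\theta$ and $\tau$ are integral quadratic forms in $(c_0,d_0)$ over $\Ocal$. We claim that $\lambda\theta+\mu\tau$ has rank at least $N$ modulo $\varpi$ whenever $(\lambda,\mu)\in\Ocal^2$ is primitive. If $\varpi$ divides $\mu$, this holds because $Z_0$ is unimodular. If $\mu$ is a unit and $j=0$, the restriction to $c_0=0$ is nondegenerate. If $\mu$ is a unit and $j\ge1$, the cross term pairs $c_0$ and $d_0$ perfectly.

By the evaluation of quadratic Gauss sums, every nontrivial Fourier coefficient of the law of $(\bm\theta,\bm\tau)$ has absolute value at most $t^{N/2}$. This proves the convergence.
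\end{proof}

For the behavior at small distances we use
\[
L_n(i)=\E\bigl[|\bm b|^2\,|\Delta_i(\bm b,\bm c,\bm Z)|^{2\beta}\bigr].
\]
Two elements that are congruent modulo $\varpi^j$ either have the same absolute value or both lie in $\varpi^j\Ocal_E$. Apply this to $\bm b,\bm b'$ and to the two values of $\Delta_i$, and then to the congruence $\Delta_i\equiv b\det Z\pmod{\varpi^i}$. We get
\begin{equation}\label{eq:errors}
|J_n(i,j)-L_n(i)|\le t^{2j},\qquad
\bigl|L_n(i)-\E|\bm b|^{2+2\beta}\;\E|\det\bm Z|^{2\beta}\bigr|\le t^{2i}.
\end{equation}

\begin{lemma}\label{lem:sumrule}
In the Hermitian case,
\[
\sum_{i\ge0}t^iL_n(i)=\E|\det\bm Z|^2+O(t^{2n-3}).
\]
\end{lemma}

\begin{proof}
Let $m=n-1$, and let $\bm C$ be uniform Hermitian of size $m$. By invariance, $\E|w^*\adj(\bm C)w|^2=\E|\det\bm Z|^2$ for every primitive $w\in\Ocal_E^m$. Integrate over these $w$ and substitute $w=\bm C\xi$. Since $\mathrm dw=|\det\bm C|^2\mathrm d\xi$, we obtain
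\[
(1-t^{2m})\,\E|\det\bm Z|^2
=\int_{E^m}\E\bigl[|\det\bm C|^4\,|\xi^*\bm C\xi|^2\,1_{\bm C\xi\text{ primitive}}\bigr]\,\mathrm d\xi .
\]
Only vectors $\xi$ of norm $t^{-i}$ with $i\ge0$ contribute. They form a set of volume $t^{-2im}(1-t^{2m})$, on which we may take $\xi=\varpi^{-i}e_1$.

The first column of $\bm C$ is divisible by $\varpi^i$ with probability $t^{i(2m-1)}$. Given this, write it as $\varpi^i(\bm b,\bm c)$. Then $|\det\bm C|=t^i|\Delta_i(\bm b,\bm c,\bm Z)|$ and $|\xi^*\bm C\xi|=t^{-i}|\bm b|$. Collecting the powers of $t$ gives
\[
\E|\det\bm Z|^2=\sum_{i\ge0}t^i\,
\E\bigl[|\bm b|^2\,|\Delta_i(\bm b,\bm c,\bm Z)|^4\,1_{(\bm b,\bm c)\text{ primitive}}\bigr].
\]
Finally, $(\bm b,\bm c)$ fails to be primitive with probability $t^{2m-1}$.
\end{proof}

\subsection{The density and the pair correlation}

For $x\in K$ and $v_1=1$, the equation $(A-xB)v=0$ is equivalent to the vanishing of
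\begin{equation}\label{eq:F}
F(x,v)=\Bigl(v^*(A-xB)v,\ \bigl((A-xB)v\bigr)_{l\ge2}\Bigr)\in K\times E^{n-1}.
\end{equation}
At a zero, the first component has derivative zero in $v$. So the absolute Jacobian of $F$ there is
\begin{equation}\label{eq:jac}
|v^*Bv|\;|\det(\widetilde A-x\widetilde B)|^\beta,
\end{equation}
where a tilde again deletes the first row and column. It is nonzero exactly when $x$ is a simple eigenvalue.

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
(1) Apply Lemma~\ref{lem:KR} to \eqref{eq:F}, and evaluate at $v=e_1$ as before. Here $F$ is uniform in $\Ocal\times\Ocal_E^{n-1}$. It is independent of $\bm B$ and of the uniform matrix $\widetilde{\bm A}-x\widetilde{\bm B}$. So the density is
\[
V_n\;\E\bigl[|\bm B_{11}|\ \big|\ \bm B\in\Ccal\bigr]\;\E|\det\widetilde{\bm A}|^\beta .
\]
The function $|B_{11}|$ is $1$-local, so the middle factor tends to $1/(1+t)$ by Proposition~\ref{prop:transfer}. Now use \eqref{eq:herm} and \eqref{eq:sym}.

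\smallskip
(2) We apply Lemma~\ref{lem:KR} to the pair of equations $F(x,v)=F(y,w)=0$. When $B$ is unimodular, they force $[v]\ne[w]$. Up to $\GL_n(\Ocal_E)$ we may then take
\[
v=e_1,\qquad w=e_1+\varpi^je_2
\]
for a unique $j\ge0$. The pairs $([v],[w])$ with a given $j$ have total volume
\begin{equation}\label{eq:orbit}
V_n\,\gamma_j\,t^{\beta j(n-1)}\bigl(1-t^{\beta(n-1)}\bigr).
\end{equation}

Put $\delta=y-x$ and $\bm H=\bm A-y\bm B$. The matrices $\bm H$ and $\bm B$ are independent and uniform. The first equation says that $\bm He_1=-\delta\bm Be_1$. It determines the first column of $\bm H$, and contributes the factor $1$ to the function $p$ of Lemma~\ref{lem:KR}. Given this, we have
\[
(\bm Hw)_1=-\delta\bigl(\bm B_{11}+\varpi^j\overline{\bm B_{21}}\bigr),\qquad
(\bm Hw)_l=-\delta\bm B_{l1}+\varpi^j\bm H_{l2}\quad(l\ge2).
\]
If $j>k$, then $\bm Hw=0$ forces $\bm Be_1\equiv0\pmod\varpi$, and there is no contribution.

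Suppose that $j\le k$, and put $i=k-j$. By a unimodular change of coordinates, we may replace the component $w^*\bm Hw$ of $F$ by the real part of $(\bm Hw)_1$. The components are then independent and uniform in the following lattices:
\begin{itemize}
\item $(\bm Hw)_l$ in $\varpi^j\Ocal_E$ for $l\ge3$, by varying $\bm H_{l2}$;
\item the real part of $(\bm Hw)_2$ in $\varpi^j\Ocal$, by varying $\bm H_{22}$;
\item the real part of $(\bm Hw)_1$ in $\varpi^k\Ocal$, by varying $\bm B_{11}$;
\item if $\beta=2$, the imaginary part of $(\bm Hw)_2$ in $\varpi^k\Ocal$, by varying that of $\bm B_{21}$.
\end{itemize}
Therefore
\begin{equation}\label{eq:p}
p=t^{-\beta j(n-2)-j-\beta k}.
\end{equation}

Condition on both equations, and put $\eta=\delta\varpi^{-j}$. Then
\[
\bm B=\begin{pmatrix}-\varpi^j\bm b&\bm b&\bm c^*\\ \bm b&\bm e&\bm d^*\\ \bm c&\bm d&\bm Y\end{pmatrix},
\qquad
\widetilde{\bm H}=\begin{pmatrix}\eta\bm b&\eta\bm c^*\\ \eta\bm c&\bm Z\end{pmatrix},
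\]
where $\bm b,\bm e\in\Ocal$, the vectors $\bm c,\bm d$, and the self-adjoint matrices $\bm Y,\bm Z$ are independent and uniform. Set
\[
\bm b'=\bm b+\varpi^j\bm e,\qquad \bm c'=\bm c+\varpi^j\bm d,\qquad \bm Z'=\bm Z+\delta\bm Y.
\]
Then $v^*\bm Bv=-\varpi^j\bm b$ and $w^*\bm Bw=\varpi^j\bm b'$. Moreover $\widetilde{\bm A}-x\widetilde{\bm B}=\widetilde{\bm H}+\delta\widetilde{\bm B}$ is the matrix $\widetilde{\bm H}$ with $\bm b,\bm c,\bm Z$ replaced by $\bm b',\bm c',\bm Z'$. By \eqref{eq:jac}, the product of the two Jacobians is $t^{2j+2\beta i}\bm\Psi$, where
\[
\bm\Psi=|\bm b\bm b'|\;
\bigl|\eta^{-2}\det\widetilde{\bm H}\,\det(\widetilde{\bm H}+\delta\widetilde{\bm B})\bigr|^\beta\in[0,1].
\]
Rescaling $\bm b$ and $\bm b'$ by the unit $\varpi^i/\eta$ shows that $\bm\Psi$ has the law of $\bm\Phi$. Multiplying by \eqref{eq:orbit} and \eqref{eq:p}, we find that the pair correlation in size $n$ is
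\begin{equation}\label{eq:Rn}
R_n(x,y)=V_n\bigl(1-t^{\beta(n-1)}\bigr)\sum_{i+j=k}\gamma_j\,t^{\beta i+j}\,
\frac{\E[\bm\Psi\,1_{\bm B\in\Ccal}]}{\pi_n},
\end{equation}
where $\pi_n$ is the Haar measure of $\Ccal$, so that $\pi_n\to\pi_\infty$.

It remains to remove the indicator. Condition on $\bm Z$ and on the upper left $2\times2$ corner of $\bm B$. The products $\bm Be_1$ and $\bm Be_2$ determine $\bm b,\bm b'$ and $\widetilde{\bm H}$. The corank of $\widetilde{\bm H}$ modulo $\varpi$ exceeds that of $\bm Z$ by at most one, and products with $\widetilde{\bm B}$ can be read off from products with $\bm B$. So by Lemma~\ref{lem:local}, $\bm\Psi$ is within $t^N$ of an $m$-local function, where $m$ depends only on $N$, $k$ and the corank of $\bm Z$. As in Corollary~\ref{cor:transfer}, it follows that
\[
\E[\bm\Psi\,1_{\bm B\in\Ccal}]=\pi_\infty J_n(i,j)+o(1).
\]
Lemma~\ref{lem:Jlimit} now gives (2).

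\smallskip
(3) For $\beta=1$ we have $\E|\bm b|^4=(1-t)/(1-t^5)$. By \eqref{eq:errors} and \eqref{eq:sym},
\[
J(i,j)=(1-t)^2+O(t^{2i}+t^{2j}).
\]
Summing over $i+j=k$ gives $R(x,y)=(1-t)\,k\,t^k+O(t^k)$.

For $\beta=2$, the first estimate in \eqref{eq:errors} gives, uniformly in $n$,
\[
\sum_{i+j=k}\gamma_j\,t^{2i+j}J_n(i,j)=t^k\Bigl(\sum_{i\ge0}t^iL_n(i)+O(t^k)\Bigr).
\]
By Lemma~\ref{lem:sumrule} and \eqref{eq:herm}, the sum on the right tends to $(1-t)(1+t^2)$. Dividing by $1-t^2$ completes the proof.
\end{proof}

\section{Applications and examples}

We first illustrate the formulas, and then carry the symplectic density over to groups and to a family of curves.

\subsection{Small matrices and numerical values}

\begin{example}
For (Sp) with $n=2$, formula \eqref{eq:finite} gives $\rho_2(z)=(1+t)|z|$. For (Her) with $n=2$, the matrix $\bm B$ in the last proof has determinant $-\bm b\bm b'$. Thus $\bm\Psi=1$ whenever $\bm B$ is unimodular, and \eqref{eq:Rn} gives
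\[
R_2(x,y)=(1+t)\,|x-y|-2t\,|x-y|^2 .
\]
\end{example}

Table~\ref{tab:values} lists some values of the limits in Theorem~\ref{thm:density}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|}
\hline
$|z-z^\dagger|$ & (Alt), $n$ even & (Alt), $n$ odd, and (Sp) & (Her)\\
\hline
$1/3$ & $1$ & $0.3610$ & $0.2801$\\
$1/9$ & $1$ & $0.1204$ & $0.0926$\\
\hline
\end{tabular}
\medskip
\caption{Limiting densities over $K=\Q_3$.}
\label{tab:values}
\end{table}

\subsection{Compact symplectic groups}

\begin{proposition}\label{prop:group}
Let $U\subset(1+\varpi\Ocal)\setminus\{1\}$ be a Borel set. As $g\to\infty$, the expected number of eigenvalues in $U$ of a Haar random element of $\Sp_{2g}(\Ocal)$ tends to
\begin{equation}\label{eq:grouplimit}
\int_U W_{t^{-1},\,t^2}\bigl(\val(z-1)\bigr)\,\mathrm dz .
\end{equation}
\end{proposition}

\begin{proof}
By Hensel's lemma, a symplectic matrix $h$ splits $\Ocal^{2g}$ into an orthogonal sum, with $h-1$ topologically nilpotent on the first summand and invertible on the second. The same holds for an element $X$ of the Lie algebra, with $X$ in place of $h-1$. Let $2m$ be the rank of the first summand.

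These decompositions exist and are unique modulo every power of $\varpi$. Counting modulo those powers shows that, given $m$, the first component is uniform up to conjugacy. It ranges over the topologically unipotent elements of $\Sp_{2m}(\Ocal)$ in one case, and over the topologically nilpotent elements of its Lie algebra in the other. The Cayley transform $X\mapsto(1+X/2)(1-X/2)^{-1}$ identifies these two sets modulo every power of $\varpi$. On eigenvalues it is a measure-preserving isometry $\varpi\Ocal\to1+\varpi\Ocal$. So it suffices to compare the two laws of $m$, which we do by the cycle index method \cite{Fulman99}.

The group $\Sp_{2m}(\F_q)$ has order $q^{2m^2+m}(t^2;t^2)_m$, and it has $q^{2m^2}$ unipotent elements \cite{Steinberg}. Their proportion is $\sigma_m=t^m/(t^2;t^2)_m$. Let $\tau_r$ be the proportion of $\Sp_{2r}(\F_q)$ without the eigenvalue $1$. Counting orthogonal decompositions, we find that the probability of a given $m$ is
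\[
\sigma_m\tau_{g-m}\quad\text{in the group},\qquad
\sigma_m\,(t;t^2)_{g-m}\frac{(t^2;t^2)_g}{(t^2;t^2)_{g-m}}\quad\text{in the Lie algebra}.
\]
Euler's identity gives $\sum_m\sigma_mT^m=1/(tT;t^2)_\infty$. Since $\sum_m\sigma_m\tau_{g-m}=1$, we get $\sum_r\tau_rT^r=(tT;t^2)_\infty/(1-T)$. Hence $\tau_r\to(t;t^2)_\infty$.

Both probabilities are therefore at most $\sigma_m$ and tend to $\sigma_m(t;t^2)_\infty$. There are at most $2m$ eigenvalues to count and $\sum_m m\sigma_m<\infty$, so the two expected counts have the same limit. For the Lie algebra this limit is \eqref{eq:grouplimit}, by Theorem~\ref{thm:density} and the uniform bound in Proposition~\ref{prop:density}.
\end{proof}

\subsection{Zeta functions of hyperelliptic curves}

Let $p\ge5$ be prime and let $\ell\ne p$ be an odd prime. For $g\ge2$, choose a uniformly random monic squarefree polynomial $\bm f$ of degree $2g+1$ over $\F_{\ell^{2r}}$. Divide the $2g$ Frobenius eigenvalues of the curve $y^2=\bm f(x)$ by $\ell^r$, so that the central point of its zeta function corresponds to $1$. We view these normalized eigenvalues in $\overline{\Q}_p$.

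\begin{corollary}
Let $U\subset(1+p\Z_p)\setminus\{1\}$ be compact and open. As $r\to\infty$ and then $g\to\infty$, the expected number of normalized Frobenius eigenvalues in $U$ tends to
\[
\int_U W_{p,\,p^{-2}}\bigl(\val(z-1)\bigr)\,\mathrm dz.
\]
\end{corollary}

\begin{proof}
The geometric monodromy group of this family on the $p$-adic Tate module is $\Sp_{2g}(\Z_p)$, by a theorem of J.-K.~Yu; see \cite{AP,Hall}. After our normalization, the arithmetic monodromy group over $\F_{\ell^2}$ is the same group. By the Chebotarev density theorem \cite[Chapter~9]{KS}, applied modulo each power of $p$, the normalized Frobenius classes become Haar distributed as $r\to\infty$.

The number of eigenvalues in $U$ is a bounded class function. It is locally constant outside the null set of matrices with a repeated eigenvalue. Its mean therefore converges to the Haar mean, and Proposition~\ref{prop:group} applies.
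\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} {\sc Achter, J.~D., and Pries, R.} The integral monodromy of hyperelliptic and trielliptic curves. {\em Math. Ann. 338} (2007).

\bibitem{Andrews} {\sc Andrews, G.~E.} {\em $q$-Series: their development and application in analysis, number theory, combinatorics, physics, and computer algebra}. CBMS Regional Conference Series 66, Amer. Math. Soc., 1986.

\bibitem{BKLPR} {\sc Bhargava, M., Kane, D.~M., Lenstra, H.~W., Poonen, B., and Rains, E.} Modeling the distribution of ranks, Selmer groups, and Shafarevich--Tate groups of elliptic curves. {\em Camb. J. Math. 3} (2015).

\bibitem{BKL} {\sc B\"urgisser, P., Kulkarni, A., and Lerario, A.} Nonarchimedean integral geometry. arXiv:2206.03708.

\bibitem{CH} {\sc Carlitz, L., and Hodges, J.~H.} Representations by Hermitian forms in a finite field. {\em Duke Math. J. 22} (1955).

\bibitem{Caruso} {\sc Caruso, X.} Where are the zeroes of a random $p$-adic polynomial? {\em Forum Math. Sigma 10} (2022), e55.

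\bibitem{CKLPW} {\sc Clancy, J., Kaplan, N., Leake, T., Payne, S., and Wood, M.~M.} On a Cohen--Lenstra heuristic for Jacobians of random graphs. {\em J. Algebraic Combin. 42} (2015).

\bibitem{EK} {\sc El~Maazouz, Y., and Kaya, E.} Sampling from $p$-adic algebraic manifolds. arXiv preprint (2022).

\bibitem{EJV} {\sc Ellenberg, J.~S., Jain, S., and Venkatesh, A.} Modeling $\lambda$-invariants by $p$-adic random matrices. {\em Comm. Pure Appl. Math. 64} (2011).

\bibitem{Evans02} {\sc Evans, S.~N.} Elementary divisors and determinants of random matrices over a local field. {\em Stochastic Process. Appl. 102} (2002), 89--102.

\bibitem{Evans06} {\sc Evans, S.~N.} The expected number of zeros of a random system of $p$-adic polynomials. {\em Electron. Commun. Probab. 11} (2006).

\bibitem{FW} {\sc Friedman, E., and Washington, L.~C.} On the distribution of divisor class groups of curves over a finite field. In {\em Th\'eorie des nombres (Quebec, 1987)}, de Gruyter, 1989.

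\bibitem{Fulman99} {\sc Fulman, J.} Cycle indices for the finite classical groups. {\em J. Group Theory 2} (1999).

\bibitem{Fulman01} {\sc Fulman, J.} A probabilistic proof of the Rogers--Ramanujan identities. {\em Bull. London Math. Soc. 33} (2001).

\bibitem{Hall} {\sc Hall, C.} Big symplectic or orthogonal monodromy modulo $\ell$. {\em Duke Math. J. 141} (2008).

\bibitem{Igusa} {\sc Igusa, J.} {\em An introduction to the theory of local zeta functions}. AMS/IP Studies in Advanced Mathematics 14, 2000.

\bibitem{KS} {\sc Katz, N.~M., and Sarnak, P.} {\em Random matrices, Frobenius eigenvalues, and monodromy}. Amer. Math. Soc. Colloq. Publ. 45, 1999.

\bibitem{KSV} {\sc Knospe, H., Shen, J., and Van~Peski, R.} Refined random matrix conjectures for zeros of $p$-adic $L$-functions. arXiv:2611.17706.

\bibitem{MacW} {\sc MacWilliams, J.} Orthogonal matrices over finite fields. {\em Amer. Math. Monthly 76} (1969).

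\bibitem{Shen1} {\sc Shen, J.} Eigenvalue distribution of $p$-adic random matrices among algebraic extensions, with an analogue for $p$-adic random polynomials. arXiv:2605.20444.

\bibitem{Shen2} {\sc Shen, J.} The resultant distribution method: universality for $p$-adic random matrices and polynomials. arXiv:2608.06576.

\bibitem{SVP} {\sc Shen, J., and Van~Peski, R.} Eigenvalues of $p$-adic random matrices. arXiv:2601.06283.

\bibitem{Steinberg} {\sc Steinberg, R.} Endomorphisms of linear algebraic groups. {\em Mem. Amer. Math. Soc. 80} (1968).

\end{thebibliography}
\end{document}
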